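\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\nn}{{\mathbf n}}
\newcommand{\lf}{\underline{f}}
\newcommand{\uf}{\overline{f}}
\newcommand{\Nc}{N(\eps,\cF_d,\|\cdot\|_p)}
\newcommand{\Nb}{N_{[\,]}(\eps,\cF_d,\|\cdot\|_p)}

\begin{document}

\title{Asymptotic Entropy of High Dimensional Monotonic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
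\maketitle

\begin{abstract}
We study the nondecreasing functions from $[0,1]^d$ to $[0,1]$ under $L^p$
norms. For all $d\ge2$ and $1\le p<\infty$, including the critical exponent
$p=d/(d-1)$, we prove that the metric entropy and the bracketing entropy are
each asymptotic to a constant times $\eps^{-\max\{d,(d-1)p\}}$. The
bracketing constant is $\sqrt{d!}$ up to a factor polynomial in $d$,
uniformly in $p$. For fixed $p$, the metric constant is $1/\sqrt{d!}$ up to a
factor exponential in $d$. We also determine the bracketing entropy up to a
factor $e^{o(d)}$ when the brackets are not small.
\end{abstract}

\section{Introduction}

Monotonicity in each variable is a basic shape constraint in nonparametric
statistics. It defines multivariate isotonic regression \cite{CGS,HWCS} and
block-decreasing density estimation \cite{GW}, and entropy bounds are a main
tool for both. Let $\cF_d$ be the class of functions $[0,1]^d\to[0,1]$ that
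are nondecreasing in each variable. (Allowing either direction in each
variable adds at most $d\log2$ to the entropies.) Let $\Nc$ be the least
number of closed $L^p$ balls of radius $\eps$ that cover $\cF_d$. Let $\Nb$
be the least number of brackets $[\lf,\uf]=\{f:\lf\le f\le\uf\}$ with
$\|\uf-\lf\|_p\le\eps$ that cover it. Throughout, $d\ge2$, $1\le p<\infty$,
and
\[
q=\frac d{d-1},\qquad \alpha=\max\{d,(d-1)p\}.
\]

Gao and Wellner \cite{GW} proved that, for fixed $d$ and $p\ne q$, both
$\log N$ and $\log N_{[\,]}$ have order $\eps^{-\alpha}$. For $p=q$ their
upper bound has an extra factor $(\log1/\eps)^d$, which they conjectured to
be unnecessary; their Theorem 4.1 asserts this for $\log N$ when $d\ge3$.
We pass from the order of the entropies to their asymptotics, and we find the
size of the constants. Our main theorem is as follows.

\begin{theorem}\label{main}
(a) For every $d$ and $p$, the limits
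\[
\kappa=\lim_{\eps\to0}\eps^\alpha\log\Nc,\qquad
\kappa_{[\,]}=\lim_{\eps\to0}\eps^\alpha\log\Nb
\]
exist and are positive and finite.

Moreover, there is an absolute constant $C$ with the following properties.

(b) If $\eps^p\le d^{-C}$, then
\[
d^{-C}\sqrt{d!}\;\eps^{-\alpha}\le\log\Nb\le d^{C}\sqrt{d!}\;\eps^{-\alpha}.
\]

(c) If $(2\eps)^p\le d^{-C}$, then
\[
\frac{C^{-d}}{\sqrt{d!}}\,(2\eps)^{-\alpha}\le\log\Nc\le
\frac{C^{d}}{\sqrt{d!}}\,\eps^{-\alpha}.
\]
\end{theorem}

\begin{remark}
The theorem contains the conjecture of \cite{GW}. It also separates the two
entropies: for fixed $p$ we have $\kappa_{[\,]}/\kappa=d!\,e^{O(d)}$. Part (b)
determines the smallest bracket size attainable with a given large entropy
to within a factor $1+O(\log d/d)$. We do not obtain closed forms for $\kappa$
and $\kappa_{[\,]}$, the exact power of $d$ in (b), or the exact base of the
exponential in (c).
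\end{remark}

For brackets, the restriction on $\eps$ can be lifted at the price of a factor
$e^{o(d)}$. Let $\Phi$ be the standard normal distribution function, and put
\[
\zeta(\delta)=\sqrt{\frac\pi2}\,\frac{\delta}{\Phi^{-1}((1+\delta)/2)},
\qquad 0<\delta<1,
\]
so that $\zeta(0+)=1$.

\begin{theorem}\label{large}
Fix $\delta_0<1$. As $d\to\infty$, uniformly in $p\ge1$ and
$0<\eps^p\le\delta_0$,
\[
\log\Nb=\sqrt{d!}\;\eps^{-\alpha}\bigl(\zeta(\eps^p)+o(1)\bigr)^d .
\]
\end{theorem}

Exact entropy constants are known for Sobolev balls in Hilbert space, where
spectral methods apply; see Allard and B\"olcskei \cite{AB}. For $\cF_d$,
dependence on the dimension has mainly been studied for recovery from function
values. Hinrichs, Novak and Wo\'zniakowski \cite{HNW} proved the curse of
dimensionality for deterministic methods. Kunsch \cite{Ku} studied randomized
methods, and for small $\eps$ he places the number of values needed for $L^1$
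error $\eps$ roughly between $(6d\eps)^{-d}$ and $(d/\eps)^d$. In
combinatorics, the closest problem is to count the up-sets of a finite grid.
It has been treated with containers by Pohoata and Zakharov \cite{PZ} and by
Falgas-Ravry, R\"aty and Tomon \cite{FRT}, and through the flux across the
boundary by Ashkenazi \cite{As}. Both ideas appear in our upper bound. Elvey
Price and Park \cite{EP} determine the limit shape of a random antichain in the
cube, a question related to the choice of the hypersurface
$\sum_i\Phi^{-1}(x_i)=0$ in our lower bound. Other borrowed ideas are
credited where they are used.

The sections proceed as follows. We first obtain the lower bounds from
random up-sets. We then construct brackets greedily at the critical exponent,
which settles all other exponents too, and we bound the metric entropy by an
adaptive partition. Next we prove that the limits exist, using reflections to
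join independent copies of a monotonic function. The last section proves
Theorem~\ref{large}.

\medskip\noindent{\bf Conventions.}
The letters $c,C$ denote positive absolute constants that may change from line
to line. We order $\RR^d$ coordinatewise and write $x^\uparrow=\{y:y\ge x\}$
and $x^\downarrow=\{y:y\le x\}$. An up-set contains $x^\uparrow$ whenever it
contains $x$. We write $|A|$ for volume, and $|x|$, $|x|_1$ for the Euclidean
and $\ell^1$ norms.

Lebesgue measure on the cube may be replaced by any product of probability
measures with positive densities on intervals. Indeed, the distribution
functions give an order isomorphism of the interiors, and on the boundary one
can use the bracket $[0,1]$. Our usual choice is the standard Gaussian measure
$\gamma$ on $\RR^d$, with density $\varphi$. Put
\[
a=\varphi^{-1/d},\quad \one=(1,\dots,1),\quad \nn=\one/\sqrt d,\quad
H=\nn^\perp,\quad \tau(y)=\langle y,\nn\rangle .
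\]
Then $|y-x|_1=\sqrt d\,\tau(y-x)$ for $x\le y$. The constant $\sqrt{d!}$ comes
from
\begin{equation}\label{Lambda}
\Lambda:=\frac1{\sqrt d}\int_H\varphi^{1/q}=\frac{q^{(d-1)/2}}{\sqrt d},
\qquad c\,d^{1/4}\sqrt{d!}\le d!\,\Lambda^d\le Cd^{1/4}\sqrt{d!},
\end{equation}
where we used Stirling's formula and $1-1/d\le(d-1)\log q\le1$.

\section{Lower bound}

The aim of this section is
\begin{proposition}\label{low}
The lower bounds in parts (b) and (c) of Theorem~\ref{main} hold.
\end{proposition}

We reduce to sets. Let $B_d(\delta)$ be the logarithm of the least number of
pairs $(L,U)$ of measurable sets, with $|U\setminus L|\le\delta$, such that
every up-set $A\subset[0,1]^d$ satisfies $L\subset A\subset U$ for some pair.
Then
\begin{equation}\label{sets}
\log\Nb\ge\max\{B_d(\eps^p),\,B_{d+1}(\eps)\}.
\end{equation}
For the first term, bracket $1_A$ and take $L=\{\lf>0\}$, $U=\{\uf\ge1\}$. For
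the second, associate with an up-set $A\subset[0,1]^{d+1}$ the function
$f_A(x)=|\{s:(x,s)\in A\}|$ in $\cF_d$, and take $L=\{s>1-\lf(x)\}$,
$U=\{s\ge1-\uf(x)\}$.

\begin{lemma}\label{poisson}
Let $S\subset\RR^d$ be a Borel set such that $\gamma(S\cap y^\uparrow)\le v$
and $\gamma(S\cap y^\downarrow)\le v$ for all $y\in S$. Then
$B_d(\delta)\ge(\gamma(S)-\delta)/(6v)$.
\end{lemma}

\begin{proof}
Let $\Pi$ be a Poisson process with intensity $\gamma|_S/(4v)$, and let
$A=\bigcup_{y\in\Pi}y^\uparrow$. Fix $(L,U)$ with
$\gamma(U\setminus L)\le\delta$. Put $m_1=\gamma(S\setminus U)$ and
$m_2=\gamma(S\cap L)$, so that $m_1+m_2\ge\gamma(S)-\delta$. Clearly
$\PP(A\subset U)\le e^{-m_1/(4v)}$.

The function $h(y)=\gamma(S\cap L\cap y^\uparrow)/v$ lies in $[0,1]$ on $S$,
and $\int_Sh\,d\gamma\le m_2$ by Fubini's theorem. If $L\subset A$, then
$\sum_{y\in\Pi}h(y)\ge m_2/v$. Hence
\[
\PP(L\subset A)\le\exp\Bigl(-\frac{m_2}v+\frac1{4v}\int_S(e^h-1)\,d\gamma\Bigr)
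\le e^{-m_2/(2v)} .
\]
So each pair captures $A$ with probability at most
$e^{-(\gamma(S)-\delta)/(6v)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{low}]
Let $\delta\le c/d$ and $t=e^{4/d}\delta/\Lambda$, with $c$ so small that
$t\le1/(42\sqrt d)$. Define
\[
S=\Bigl\{z+s\nn:\ z\in H,\ |z|^2\le3d,\ |s|\le\frac{t\,a(z)}{2\sqrt d}\Bigr\}.
\]
Here $a(z)<12$. Under the probability density on $H$ proportional to
$a\varphi=\varphi^{1/q}$, the variable $|z|^2$ has mean $d$ and variance at
most $4d$. Chebyshev's inequality gives
\[
\gamma(S)\ge e^{-1/d}(1-1/d)\,t\Lambda\ge e^{1/d}\delta .
\]
If $y=z+s\nn$ and $y'=z'+s'\nn$ are comparable points of $S$, then
$|z-z'|\le|y-y'|_1\le12t$, so $\bigl||z|^2-|z'|^2\bigr|\le1$. It follows that
$\varphi(y')\le e^{1/2}\varphi(z)$ and $|y-y'|_1\le e^{1/(2d)}t\,a(z)$. The
simplex $\{x\ge0:|x|_1\le r\}$ has volume $r^d/d!$, so
Lemma~\ref{poisson} applies with $v=e\,t^d/d!$. By \eqref{Lambda},
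\[
B_d(\delta)\ge\frac{\delta}{6dv}\ge c\,d^{-3/4}\sqrt{d!}\;\delta^{-(d-1)} .
\]
Now use the first term of \eqref{sets} if $p\ge q$, and the second if $p<q$.
This gives (b).

For (c), we use one layer of a grid, as in \cite{GW}. Let
$\delta\le1/(24\sqrt d)$ and $k=\lfloor1/(12\sqrt d\,\delta)\rfloor$. Divide
the cube into $k^d$ cells, and group them into layers by the sum of their
indices. By Chebyshev's inequality, some layer has
$n\ge3k^{d-1}/(8\sqrt d)$ cells. Any subset of this layer, together with all
higher layers, is an up-set. The Varshamov--Gilbert bound gives $e^{n/8}$
subsets, any two of which differ in at least $n/4$ cells. The corresponding
up-sets have symmetric differences of volume greater than $\delta$, and
$n/8\ge c^d\delta^{-(d-1)}/\sqrt{d!}$. If $p\ge q$, take $\delta=(2\eps)^p$
and use the indicators. If $p<q$, take $\delta=2\eps$ in dimension $d+1$ and
use $\|f_A-f_{A'}\|_p\ge|A\triangle A'|$.
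\end{proof}

\section{Upper bound}

Here we prove the following estimate at the critical exponent.

\begin{proposition}\label{up}
If $0<D\le d^{-C}$, then $\cF_d$ is covered by at most
$\exp(d^C\sqrt{d!}\,D^{-(d-1)})$ brackets with $0\le\lf\le\uf\le1$ and
$\int(\uf-\lf)^q\le D$.
\end{proposition}

The upper bound in Theorem~\ref{main}(b) follows on taking
$D=\eps^{\max\{p,q\}}$. Indeed, $D^{-(d-1)}=\eps^{-\alpha}$, and for
$0\le w\le1$ we have
\begin{equation}\label{transfer}
\|w\|_p\le\|w\|_q\quad(p\le q),\qquad \|w\|_p^p\le\|w\|_q^q\quad(p\ge q).
\end{equation}

\subsection{Construction}

Let $T=2\sqrt{\log d}$ and $\Omega=[-T,T]^d$. Then $\gamma(\Omega)\ge1-1/d$,
and $a\le\sqrt{2\pi}\,d^2$ on $\Omega$. We work with nondecreasing functions
$\Omega\to[0,1]$ and the measure $\gamma|_\Omega$, which we normalize at the
end. Let $0<t\le t^*=d^{-C_0}$, where $C_0$ is a large absolute constant. Put
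\[
g=\frac{t^d}{4d\cdot d!},\qquad \sigma=\frac1{4d^2\,d!\,(6d^2)^d},
\]
and, for integers $j\ge0$,
\[
h_j=2^{-j},\qquad g_j=gh_j^{-q},\qquad R_j=6d^2t\,h_j^{1-q},\qquad
\rho_j=\sigma R_j .
\]
Since $d(q-1)=q$, these choices give
\begin{equation}\label{mesh}
d\rho_jR_j^{d-1}=g_j,\qquad \rho_j^dh_j=\sigma^{d-1}g\,h_j^{1-q}/d .
\end{equation}

Suppose that $f$ is known to lie in a bracket $[\lf_0,\uf_0]$ with values in
$[0,1]$ and $\lf_0$ nondecreasing. Let $w_0=\uf_0-\lf_0$ and
$D_0=\int_\Omega w_0^q\,d\gamma$. We refine the bracket by a version of the
fingerprint method of Kleitman and Winston \cite{KW}.

Start with $\lf=\lf_0$. A \emph{move} is a triple $(j,z,s)$ with
$z\in\Omega\cap(T\one+\rho_j\ZZ^d)$ and $s\in h_j\ZZ\cap(0,1]$. It is
\emph{available} if $f(z)\ge s$ and
\begin{equation}\label{avail}
\gamma\{y\in\Omega\cap[z,z+R_j\one]:\ \lf(y)\le s-h_j\}>g_j .
\end{equation}
As long as some move is available, we make one, replacing $\lf$ by
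$\max\{\lf,s1_{z^\uparrow}\}$. The function $\lf$ stays nondecreasing and below
$f$. Because $(u+v)^q\ge u^q+v^q$ for $u,v\ge0$, each move lowers
$\int_\Omega(f-\lf)^q\,d\gamma$ by at least $h_j^qg_j=g$. So we stop after at
most $D_0/g$ moves.

For the final $\lf$ and $x\in\Omega$, let $\uf(x)$ be the largest
$s\in[0,1]$ such that
\begin{equation}\label{stop}
\gamma\{y\in\Omega\cap[x,x+R_j\one]:\ \lf(y)<s-2h_j\}\le2g_j
\quad\text{for all }j\ge0 .
\end{equation}
The function $\uf$ is measurable and depends only on $\lf$. To see that
$f\le\uf$, round $x$ up to a grid point $z$ of mesh $\rho_j$, and round $f(x)$
down to a multiple $s'$ of $h_j$. If $s'=0$, the set in \eqref{stop} is empty
for $s=f(x)$. Otherwise $(j,z,s')$ is a move for which \eqref{avail} fails.
Also $[x,x+R_j\one]\setminus z^\uparrow$ has volume at most $g_j$, by
\eqref{mesh}. As $\varphi\le1$, \eqref{stop} holds with $s=f(x)$.

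\subsection{Bound for $\int(\uf-\lf)^q$}

Let $w=\uf-\lf$. We show that
\begin{equation}\label{width}
\int_\Omega w^q\,d\gamma\le d^{C/d}\,t\Lambda .
\end{equation}
The argument treats each level set of $\lf$ separately, in the manner of
Maz'ya's truncation method. The bound on a line is closely related to the
inequalities of Brezis, Seeger, Van Schaftingen and Yung \cite{BSVY}. It
rests on the following observation.

\begin{lemma}\label{line}
Let $E\subset(-\infty,\xi^*]$ and $r:E\to(0,\infty)$ be measurable. If
$\xi^*-\xi\le Kr(\xi')$ for all $\xi\le\xi'$ in $E$, then
$\int_Ed\xi/r(\xi)\le K$.
\end{lemma}
\begin{proof}
With $\ell=\xi^*-\inf E$, we have $|E|\le\ell$ and $r\ge\ell/K$ on $E$.
\end{proof}

Extend $\lf$ to a nondecreasing function on $\RR^d$, by $1$ on
$[-T,\infty)^d\setminus\Omega$ and by $0$ elsewhere. Let $\eta=1/(4d)$ and
$E_0=\{x\in\Omega:w(x)^q>t/d^2\}$. For $x\in E_0$ put
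\[
r(x)=t\,a(x)\,(\eta w(x)/4)^{1-q}.
\]
Then $r\le Cd^4\sqrt t$. We fix $C_0$ so that $r\le1/(d(T+1))$, which gives
\begin{equation}\label{flat}
e^{-1/d}\le\varphi(y)/\varphi(x)\le e^{1/d}
\qquad\text{if }x\in E_0,\ |y-x|_1\le r(x).
\end{equation}

Fix $x\in E_0$, and choose $j$ with $\eta w(x)/4<h_j\le\eta w(x)/2$. Then
$t\,a(x)h_j^{1-q}\le r(x)\le R_j$. So the simplex
$\{y\ge x:|y-x|_1\le r(x)\}$ lies in $[x,x+R_j\one]$ and has volume at least
$4dg_j/\varphi(x)$. Call a point $y$ of this simplex \emph{bad} if
$\lf(y)<\uf(x)-\eta w(x)$. Bad points lie in $\Omega$. By \eqref{stop} and
\eqref{flat}, they have volume at most $4g_j/\varphi(x)$, a fraction at most
$1/d$ of the simplex.

Let $\theta$ be uniform on $\{\theta\ge0:|\theta|_1=1\}$. If $x+r(x)\theta$ is
bad, so is the whole segment joining it to $x$. Therefore
\[
\PP\bigl\{\lf(x+r(x)\theta)\ge\lf(x)+(1-\eta)w(x)\bigr\}\ge1-1/d .
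\]
For $0\le s\le1$ define
\[
E(s,\theta)=\{x\in E_0:\ \eta w(x)\le s-\lf(x)\le w(x),\ \
\lf(x+r(x)\theta)>s\}.
\]
The last bound shows that
$\EE\int_0^11_{E(s,\theta)}(x)\,ds\ge(1-1/d)(1-2\eta)w(x)$. With
$\psi=\varphi^{1/q}$, the definition of $r$ reads
$w^{q-1}\varphi=t(4/\eta)^{q-1}\psi/r$. Hence
\begin{equation}\label{levels}
\int_{E_0}w^q\,d\gamma\le d^{C/d}\,t\int_0^1\EE\int_{E(s,\theta)}
\frac{\psi(x)}{r(x)}\,dx\,ds .
\end{equation}

Fix $s$ and $\theta$, and let $A=\{\lf>s\}$. A line
$\{x_0+\xi\theta:\xi\in\RR\}$ that meets $E(s,\theta)$ enters $A$ at a point
$x^*=x_0+\xi^*\theta$. Each of its points $x=x_0+\xi\theta$ in $E(s,\theta)$
satisfies $0\le\xi^*-\xi\le r(x)$. If $x\le x'$ are two such points, then
\[
\eta w(x')\le s-\lf(x')\le s-\lf(x)\le w(x).
\]
Together with \eqref{flat}, this gives $r(x)\le Kr(x')$, where
$K=e^{1/d}\eta^{1-q}$. By Lemma~\ref{line} and \eqref{flat}, the integral of
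$\psi/r$ over this part of the line is at most
\[
Ke^{1/d}\psi(x^*)=Ke^{1/d}\int_{\xi^*}^\infty
(-\theta\cdot\nabla\psi)(x_0+\xi\theta)\,d\xi .
\]
On every other parallel line, the integral of $-\theta\cdot\nabla\psi$ over the
part in $A$ is nonnegative, since $A$ is an up-set. We integrate over the
lines and then use $\EE\theta=\nn/\sqrt d$:
\[
\EE\int_{E(s,\theta)}\frac\psi r\,dx
\le\frac{Ke^{1/d}}{\sqrt d}\int_A(-\nn\cdot\nabla\psi)\,dx
\le\frac{Ke^{1/d}}{\sqrt d}\int_{\{\tau>0\}}(-\nn\cdot\nabla\psi)\,dx
=Ke^{1/d}\Lambda .
\]
Finally, $\Omega\setminus E_0$ contributes at most $t/d^2\le t\Lambda/d$ to
$\int w^q\,d\gamma$. Thus \eqref{width} follows from \eqref{levels}.

\subsection{Bound for the number of brackets}

The new bracket is determined by $\lf_0$ and the set of moves made. Suppose
that $(j,z,s)$ is made. By \eqref{avail} and \eqref{mesh}, some $y\in\Omega$
with $y\ge z+\rho_j\one$ has $\lf_0(y)\le s-h_j$. Hence the cube
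$Q=[z,z+\rho_j\one]$ lies in $\Omega$, and
\[
\lf_0\le s-h_j<s\le\uf_0\quad\text{on }Q .
\]
Call a move with these two properties a \emph{candidate}. The list of
candidates depends on the old bracket, but not on $f$.

For fixed $j$, the boxes $Q\times[s-h_j,s]$ of the candidates have disjoint
interiors. They lie between the graphs of $\lf_0$ and $\uf_0$, above the set
$\{w_0\ge h_j\}$. Also $\sum_{j:h_j\le w_0}h_j^{q-1}\le2d\,w_0^{q-1}$. By
\eqref{mesh}, the number of candidates is therefore at most
\[
\sum_{j\ge0}\frac1{\rho_j^dh_j\min_\Omega\varphi}
\int_{\{w_0\ge h_j\}}w_0\,d\gamma
\le\frac{2d^2(\sqrt{2\pi}\,d^2)^d}{\sigma^{d-1}}\cdot\frac{D_0}g
\le e^{d^C}\frac{D_0}g .
\]
For real $n\ge0$ and $M\ge1$, a set with at most $Mn$ elements has at most
$(eM)^n$ subsets of size at most $n$. Taking $n=D_0/g$, we find that the
logarithm of the number of new brackets is at most
\begin{equation}\label{count}
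d^C\,d!\,D_0\,t^{-d}.
\end{equation}

\subsection{Proof of Proposition \ref{up}}

Given $t\le t^*$, choose $k$ with $t^*/2<2^kt\le t^*$. Starting from the
bracket $[0,1]$, apply the construction with the parameters
$2^kt,2^{k-1}t,\dots,t$ in turn. At the step with parameter $2^it$ we have
$D_0\le d^C2^it$. For the first step this holds because $D_0\le1$, and for the
others by \eqref{width}. By \eqref{count}, the logarithm of the final number
of brackets is at most
\[
\sum_{i=0}^kd^C\,d!\,(2^it)^{1-d}\le2d^C\,d!\,t^{1-d}.
\]
Normalizing $\gamma|_\Omega$ multiplies \eqref{width} by at most
$(1-1/d)^{-1}$. So we may take $t=d^{-C/d}D/\Lambda$, which is at most $t^*$
in the stated range of $D$. Now \eqref{Lambda} completes the proof. \qed

\section{Upper bound for the metric entropy}

By \eqref{transfer}, the upper bound in Theorem~\ref{main}(c) follows from the
next result, with $b$ chosen so that
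$Cb^{q-1}/\sqrt d=\eps^{\max\{p,q\}}$.

\begin{proposition}\label{metric}
For $0<b\le1$ there is a set of at most $\exp(C^d/b)$ functions with values in
$[0,1]$ such that every $f\in\cF_d$ satisfies
$\int|f-g|^q\le Cb^{q-1}/\sqrt d$ for some $g$ in the set.
\end{proposition}

\begin{proof}
We use the measure $\mu$ on $[0,1]^d$ with density $\prod_i\phi(y_i)$, where
$\phi(s)=2\sin^2\pi s$. The partition below is of Birman--Solomjak type
\cite{BS}, as in \cite{GW}. The count in Step 1 is a relative of the weak-type
estimate of \cite{CDPX}. Step 3 follows the approach of Bshouty and Tamon
\cite{BT} and Kunsch \cite{Ku}.

\smallskip\emph{Step 1: counting cubes.}
For a closed dyadic cube $Q$ of side $\rho$, let $\omega(Q)$ be the
oscillation of $f$ on $Q$. Let $n(b)$ be the number of such cubes with
$\omega(Q)>b\rho^{1-d}$. We claim that, for every $b>0$,
\begin{equation}\label{heavy}
n(b)\le d\,2^{d+2}/b .
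\end{equation}
Extend $f$ to $\RR^d$ by composing with the nearest-point map onto the cube.
Let $G$ be the set of $x\in[-1,1]^d$ for which some
$\rho\in\{1,\frac12,\frac14,\dots\}$ satisfies
$f(x+2\rho\one)-f(x)>b\rho^{1-d}$. Let $r(x)$ be the least such $\rho$. If $Q$
is counted by $n(b)$, then $r\le\rho$ on $Q-\rho\one$. Put $w=br^{1-d}$ and
$E(s)=\{x\in G:w(x)/2<s-f(x)\le w(x)\}$. Then
\[
n(b)\le\sum_\rho\rho^{-d}|\{r\le\rho\}|\le2\int_Gr^{-d}\,dx
=\frac4b\int_0^1\int_{E(s)}\frac{dx}{r(x)}\,ds .
\]
On a line $\{x_0+\xi\one\}$, each point $x\in E(s)$ satisfies
$0\le\xi^*-\xi\le2r(x)$, where $\xi^*$ marks the entry into $\{f>s\}$. For two
such points $x\le x'$ we have $w(x')/2<w(x)$. Since $r$ is dyadic, this forces
$r(x)\le r(x')$. So Lemma~\ref{line} applies with $K=2$. The projection of
$[-1,1]^d$ on $H$ has volume $2^{d-1}\sqrt d$, and $dx=\sqrt d\,d\xi\,dx_0$
for $x_0\in H$. This proves \eqref{heavy}.

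\smallskip\emph{Step 2: the partition.}
Put $u_Q=b\rho^{1-d}$. Starting from $[0,1]^d$, split a cube into its $2^d$
children whenever $\omega(Q)>u_Q$. By \eqref{heavy}, the resulting tree has at
most $C^d/b$ leaves. For each cube in the tree, record whether it is split.
Also record the smallest interval $I_Q\supset f(Q)$ with endpoints in
$u_Q\ZZ$. The root needs $C\log(2+1/b)$ bits. Given $I_Q$, a child of $Q$
needs at most $C\log(4+\omega(Q)/u_Q)$ bits. In total we use at most
\[
C\log(2+1/b)+C2^d\sum_{k\ge0}n(2^kb)\le C^d/b
\]
bits. On each leaf, $|I_Q|\le3u_Q$.

\smallskip\emph{Step 3: an up-set on one leaf.}
Let $A$ be an up-set, and let $Q=\prod_iJ_i$ have side $\rho$. On each line
parallel to the $i$th axis, $1_A$ passes from $0$ to $1$ at a point
$\xi\in[0,1]$. Let $P_i(A,Q)$ be the integral of
$\phi(\xi)1\{\xi\in\operatorname{int}J_i\}$ over the lines through $Q$, with
respect to the other $d-1$ factors of $\mu$. Let $P=\sum_iP_i$. Since
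$\phi(\xi)=-\int_\xi^1\phi'$, $\int\phi'=0$ and $\int\phi'^2/\phi=4\pi^2$,
\begin{equation}\label{perim}
\sum_{\text{leaves }Q}P(A,Q)\le-\int_A\sum_i\frac{\phi'(y_i)}{\phi(y_i)}\,d\mu
\le2\pi\sqrt d .
\end{equation}

In $L^2(\mu|_Q)$, let $E_{i,k}$ be the conditional expectation that averages
the $i$th variable over $2^k$ equal subintervals of $J_i$, and let
$E_{i,-1}=0$. If $\xi\in[s,s']$, the variance contributed by $[s,s']$ is at
most $\min\{\int_s^\xi\phi,\int_\xi^{s'}\phi\}$. This is at most
$(s'-s)\phi(\xi)$, because $\phi$ is unimodal. Thus
$\|1_A-E_{i,k}1_A\|^2\le2^{-k}\rho P_i(A,Q)$. The orthogonal components
$h_{\bf k}=\prod_i(E_{i,k_i}-E_{i,k_i-1})1_A$, ${\bf k}\ge0$, therefore satisfy
\[
\sum_{\bf k}|{\bf k}|_1\|h_{\bf k}\|^2
=\sum_i\sum_{k\ge0}\|1_A-E_{i,k}1_A\|^2\le2\rho P(A,Q).
\]
The components with $|{\bf k}|_1\le d$ lie in a fixed space of dimension at
most $\binom{2d}d2^d\le8^d$. The squared distance from $1_A$ to this space is
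at most $2\rho P(A,Q)/d$. Let $M$ be a positive integer. Take a
$\sqrt{\mu(Q)/M}$-net of the ball of radius $\sqrt{\mu(Q)}$ in this space, and
threshold its members at $1/2$. We obtain a list of at most
$(3\sqrt M)^{8^d}$ sets, independent of $A$, one of which, $B$, satisfies
\begin{equation}\label{haar}
\mu(Q\cap(A\triangle B))\le8\rho P(A,Q)/d+4\mu(Q)/M .
\end{equation}

\smallskip\emph{Step 4: adding the levels.}
On a leaf $Q$, divide $I_Q$ into $M$ intervals of length $\ell\le3u_Q/M$. In
the $k$th interval, choose a level $s_k$ at which $P(\{f>s\},Q)$ is at most
its average over that interval. Approximate $\{f>s_k\}$ by $B_k$ as in
\eqref{haar}, and put $g=\min I_Q+\ell\sum_k1_{B_k}$ on $Q$. Then
$|f-g|\le3u_Q$, and
\[
\int_Q|f-g|\,d\mu\le\frac{8\rho}d\int_0^1P(\{f>s\},Q)\,ds+5\ell\mu(Q).
\]
Now $u_Q^{q-1}\rho=b^{q-1}$ and $u_Q^q\mu(Q)\le2^db^q$. Summing over the leaves
and using \eqref{perim}, we get
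\[
\int|f-g|^q\,d\mu\le Cb^{q-1}\bigl(d^{-1/2}+C^d/M\bigr).
\]
Take $M=\lceil C^d\sqrt d\,\rceil$. The sets $B_k$ then cost at most $C^d$
bits on each leaf. Truncating $g$ to $[0,1]$ finishes the proof.
\end{proof}

\section{Existence of the limits}

We now prove Theorem~\ref{main}(a). Fix $d$ and $p$, and let $\cH(\eps)$ be
either of the two entropies. We know that $\cH(\eps)$ has order
$\eps^{-\alpha}$. Put
\[
\beta=\frac\alpha{\alpha+p},\qquad m=\max\{1-p\beta,0\}.
\]
Then $d\beta=d-1+m$, and $m=0$ exactly when $p\ge q$. The plan resembles that
of Zador's theorem on quantization \cite{Za}: we find a local constant and
then integrate it. We use the Lagrangian form of the problem, familiar from
rate-distortion theory \cite{Be}.

\subsection{An additive functional}

Let $\cM$ be the class of nondecreasing functions $\RR^d\to[0,1]$. A
nondecreasing function from any subset of $\RR^d$ to $[0,1]$ extends to a
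member of $\cM$. Let $\nu$ be a finite absolutely continuous measure.

For the metric entropy, a \emph{description} $g$ is a bounded measurable
function, and $\Delta_\nu(f,g)=\int|f-g|^p\,d\nu$. For the bracketing entropy,
a description is a pair $\underline g\le\overline g$ of such functions. In that
case $\Delta_\nu(f,g)=\int(\overline g-\underline g)^p\,d\nu$ if
$\underline g\le f\le\overline g$ holds $\nu$-a.e., and
$\Delta_\nu(f,g)=\infty$ otherwise. For a uniformly bounded class $\cC$ define
\[
J(\cC,\nu)=\inf_Q\sup_{f\in\cC}\Bigl(-\log\int e^{-\Delta_\nu(f,g)}\,dQ(g)\Bigr),
\qquad J(\nu)=J(\cM,\nu),
\]
where $Q$ runs over the finitely supported probability measures on
descriptions.

Clearly $J$ is nondecreasing in $\cC$ and in $\nu$, and it is invariant under
changes of variable. For $u>0$ and a fixed function $h$ we have
$J(u\,\cC+h,\nu)=J(\cC,u^p\nu)$. For a union of $n$ classes, $J$ exceeds the
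largest of their values by at most $\log n$. We need three more properties.
In the first two, $\nu=\sum_i\nu_i$ is a finite sum of mutually singular
measures.

\begin{itemize}
\item[(J1)] $J(\cC,\nu)\le\sum_iJ(\cC,\nu_i)$.
\item[(J2)] Suppose that for every choice of $f_i\in\cC_i$, some $f\in\cC$
equals $f_i$ $\nu_i$-a.e.\ for all $i$. Then
$J(\cC,\nu)\ge\sum_iJ(\cC_i,\nu_i)$.
\item[(J3)] $J(\lambda\gamma)\le\cH(\eps)+\lambda\eps^p$. Consequently
$J(\nu)\le C_{d,p}\,\nu(\RR^d)^\beta$ if $\nu$ is a multiple of Lebesgue or
Gaussian measure restricted to a box.
\end{itemize}
For (J1), take a product measure $Q$. For (J2), fix $Q$ and choose $f_1$ with
$\int e^{-\Delta_{\nu_1}(f_1,g)}dQ\le e^{-J(\cC_1,\nu_1)+\eta}$. If the
integral vanishes we are done. Otherwise reweight $Q$ by
$e^{-\Delta_{\nu_1}(f_1,g)}$, normalize, choose $f_2$ in the same way, and
continue; finally let $\eta\to0$. For (J3), let $Q$ be uniform on an optimal
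cover. The second assertion follows with $\eps=\lambda^{-1/(\alpha+p)}$ and a
coordinatewise change of variable.

\subsection{The local constant}

Let $\Sigma=\{z\in H:z_1\ge\dots\ge z_d\ge z_1-1\}$. Let $W$ be the group
generated by the reflections in the hyperplanes $y_i-y_j=k$, where $i\ne j$
and $k\in\ZZ$. We use the standard fact that the simplices $w\Sigma$, $w\in W$,
tile $H$, and that each $W$-orbit in $H$ meets $\Sigma$ exactly once
\cite[Chapter 4]{Hu}. For a positive integer $k$, the simplex $k\Sigma$ is a
union of $k^{d-1}$ tiles.

Each $w\in W$ is a permutation of coordinates followed by a translation along
$H$, so it preserves the order. Define the folding map
$\varpi:\RR^d\to\Sigma+\RR\nn$ to be $w^{-1}$ on $w\Sigma+\RR\nn$. It commutes
with translations along $\nn$. It is also \emph{nondecreasing}, because a
segment from $y$ to $y'\ge y$ splits into finitely many closed pieces, on each
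of which $\varpi$ agrees with an element of $W$.

A \emph{prism} is a set $P=G+[s,s+S]\nn$, where $G\subset H$ is obtained from
$\Sigma$ by a permutation of coordinates, a dilation and a translation. Write
$dx|_P$ for Lebesgue measure on $P$.

\begin{lemma}\label{local}
There is a constant $K\ge0$ such that, for every prism $P$,
\[
\lim_{\lambda\to\infty}\frac{J(\lambda\,dx|_P)}{|G|\,S^m\lambda^\beta}=K .
\]
\end{lemma}

\begin{proof}
Let $j^+(P)$ and $j^-(P)$ be the upper and lower limits of this ratio. They
are finite by (J3). They are invariant under permutations and translations,
and under dilations because $d\beta=d-1+m$. It suffices to show that
$j^-(P')\ge j^+(P)$ for any two prisms.

Fix $0<\eta<1$. We may assume that $P'=\Sigma+[0,S']\nn$ and $P=G+[0,S]\nn$,
where $G$ is $\Sigma$ shrunk by the factor $1-\eta$ about its centroid. The
height $S$ stays bounded as $\eta\to0$. The sets $wG$ are at mutual distance
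at least $b\sqrt d$ for some $b>0$.

Record the values of $f\in\cM$, rounded down to multiples of $\eta b$, at the
points near $P$ of a grid of mesh $\eta b/\sqrt d$. This divides $\cM$ into
finitely many classes $\cC$, each satisfying
\begin{equation}\label{close}
f(y)\le f'(y+\eta b\nn)+\eta b\qquad(f,f'\in\cC,\ y\in P).
\end{equation}
Hence there are a class $\cC$ and a number $\lambda_0>0$ with
\[
J_0:=J(\cC,\lambda_0\,dx|_P)\ge(j^+(P)-\eta)\,|G|\,S^m\lambda_0^\beta .
\]

Let $Ly=y+\eta\tau(y)\nn$ and $V_w=L^{-1}(wP)$. Choose $f_w\in\cC$ arbitrarily
for each $w$, and put
\[
F(y)=f_w(\varpi Ly)+\eta\tau(y),\qquad y\in V_w .
\]
Then $F$ is nondecreasing on $\bigcup_wV_w$. This is clear within one $V_w$.
If $y\le y'$ with $y\in V_w$, $y'\in V_{w'}$ and $w\ne w'$, then
$\tau(y'-y)\ge b$. So $Ly+\eta b\nn\le Ly'$, and \eqref{close} gives
\[
F(y)\le f_{w'}(\varpi Ly+\eta b\nn)+\eta b+\eta\tau(y)\le F(y').
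\]
Also $0\le F\le h:=1+\eta S$.

Take $n$ such functions $F_0,\dots,F_{n-1}$, using the $k^{d-1}$ tiles of
$k\Sigma$. On the translates $V_w+iS\nn$, use the values
$(ih+F_i(y-iS\nn))/(nh)$. The result is nondecreasing with values in $[0,1]$,
and it involves $nk^{d-1}$ free choices from $\cC$. Let $u=(1+\eta)h^p$. By
(J2), followed by a dilation by $1/k$,
\[
J\bigl(\lambda_k\,dx|_{\Sigma+[0,nS/k]\nn}\bigr)\ge nk^{d-1}J_0,
\qquad\text{where }\lambda_k=u\lambda_0n^pk^d .
\]
Choose $n=\lfloor kS'/S\rfloor$ if $m>0$, and $n=1$ if $m=0$. For large $k$
the prism on the left lies in $P'$. Moreover $\lambda_{k+1}/\lambda_k\to1$, and
\[
nk^{d-1}\lambda_k^{-\beta}=(u\lambda_0)^{-\beta}(n/k)^m
\longrightarrow(u\lambda_0)^{-\beta}(S'/S)^m .
\]
Since $J(\lambda\,dx|_{P'})$ is monotone in $\lambda$, we obtain
$j^-(P')\ge u^{-\beta}(1-\eta)^{d-1}(j^+(P)-\eta)$. Let $\eta\to0$.
\end{proof}

\subsection{The global constant}

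With the convention $0^0=1$, put
\[
K_*=K\,(2\pi m/\beta)^{m/2}\int_H\varphi^\beta .
\]

\begin{lemma}\label{global}
(i) $\liminf_{\lambda\to\infty}\lambda^{-\beta}J(\lambda\gamma)\ge K_*$.

(ii) For every $\eta>0$, $\cM$ is a finite union of classes $\cC$ with the
following property. There are a finite partition $\{V_i\}$ of $\RR^d$ and
numbers $0<k_i\le\eta$, both depending on $\cC$, such that
$\sum_ik_i\le K_*+\eta$ and
\[
\limsup_{\lambda\to\infty}\lambda^{-\beta}J(\cC,\lambda\gamma|_{V_i})<k_i .
\]
\end{lemma}

\begin{proof}
Divide $\RR$ into intervals $I_i=[s+iS,s+(i+1)S)$, and choose points $\tau_i$
in their closures. Over $\omega_i\ge0$ with $\sum_i\omega_i\le1$, we have
\begin{equation}\label{holder}
\sup_\omega\sum_iS^m\omega_i^{p\beta}e^{-\beta\tau_i^2/2}=
\begin{cases}
\bigl(S\sum_ie^{-\beta\tau_i^2/(2m)}\bigr)^m,&m>0,\\
\max_ie^{-\beta\tau_i^2/2},&m=0 .
\end{cases}
\end{equation}
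The first case is H\"older's inequality, and the second holds because then
$p\beta\ge1$. As $S\to0$, both expressions tend to $(2\pi m/\beta)^{m/2}$,
uniformly in $s$ and the $\tau_i$. Recall also that
$\varphi(z+s\nn)=\varphi(z)e^{-s^2/2}$ for $z\in H$.

(i) Take finitely many disjoint compact prism bases $G$ for which
$\sum_G|G|\min_G\varphi^\beta$ is close to $\int_H\varphi^\beta$. Let $S$ be
small, and in particular let $S\sqrt d$ be less than their mutual distances.
Points of $G+I_i\nn$ and $G'+I_i\nn$ are then incomparable for $G\ne G'$.
Choose a finitely supported, nearly optimal $\omega$ in \eqref{holder}. For
arbitrary $f_{G,i}\in\cM$, the function equal to
$\sum_{i'<i}\omega_{i'}+\omega_if_{G,i}$ on $G+I_i\nn$ extends to a member of
$\cM$. By (J2) and Lemma~\ref{local}, the lower limit in (i) is at least
\[
K\sum_{G,i}|G|\,S^m\omega_i^{p\beta}\inf_{G+I_i\nn}\varphi^\beta,
\]
and this can be made arbitrarily close to $K_*$.

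(ii) The complement of $[-R,R]^d$ is a union of $2d$ disjoint boxes, which we
take among the $V_i$. By (J3), the sum of their upper limits is less than
$\eta/4$ if $R$ is large.

Fix a small $S$ and a large integer $n$, and put $b=S/(2n)$. Tile $H$ by prism
bases $G$ of diameter at most $b/\sqrt d$, and fix $z_G\in G$. Then
$z_G-b\nn\le z\le z_G+b\nn$ for $z\in G$. Given $f\in\cM$ and $G$, let
$h(\xi)=f(z_G+\xi\nn)$. For one of the $n$ offsets
$s\in\{0,2b,\dots,2(n-1)b\}$, the total increase of $h$ over the intervals
$[s+iS-b,s+iS+b]$, $i\in\ZZ$, is at most $1/n$. With this offset, the values of
$f$ on $G+I_i\nn$ lie in
\[
[\,h(s+iS-b),\ h(s+(i+1)S+b)\,],
\]
and the lengths of these intervals sum to at most $1+1/n$.

Only finitely many of these prisms meet $[-R,R]^d$. For those that do, round
the intervals outward to a fixed fine grid, so that the lengths $\omega_{G,i}$
satisfy $\sum_i\omega_{G,i}\le1+2/n$. The offsets and the rounded intervals
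divide $\cM$ into finitely many classes $\cC$. The remaining sets $V_i$ are
the intersections of the prisms with $[-R,R]^d$, made disjoint along their
boundaries. By Lemma~\ref{local}, the upper limit for such a set is at most
\[
K\,|G|\,S^m\omega_{G,i}^{p\beta}\sup_{G+I_i\nn}\varphi^\beta .
\]
By \eqref{holder}, these numbers sum to at most $K_*+\eta/2$ if $S$ is small
and $n$ is large. Each is below $\eta/2$ for large $n$, since $|G|\to0$. Take
the $k_i$ slightly larger than these bounds.
\end{proof}

\subsection{Proof of Theorem \ref{main}(a)}

We show that $\eps^\alpha\cH(\eps)$ tends to
\[
\kappa_*=\sup_{x>0}\,(K_*x^\beta-x).
\]
Taking $\lambda=x\eps^{-\alpha-p}$ in (J3) and using Lemma~\ref{global}(i)
gives $\liminf\eps^\alpha\cH(\eps)\ge\kappa_*$.

For the converse, fix $0<\eta<1/2$. Choose $x_j=(1+\eta)^jx_0$, $0\le j\le n$,
with $(K_*+1)x_0^\beta\le\eta$ and $(K_*+1)x_n^{\beta-1}\le1$. Apply
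Lemma~\ref{global}(ii) with $\min\{\eta,\eta x_0^{1-\beta}\}$ in place of
$\eta$, and fix one of the classes $\cC$. Let $\lambda_j=x_j\eps^{-\alpha-p}$,
and let $Q_{ij}$ attain $J(\cC,\lambda_j\gamma|_{V_i})$ to within $1$.

For small $\eps$ and every $f\in\cC$, there are numbers $D_{ij}\ge0$ such that
\begin{equation}\label{mass}
Q_{ij}\{g:\Delta_{\gamma|_{V_i}}(f,g)\le D_{ij}\eps^p\}\ge
\exp\bigl(-\eps^{-\alpha}(k_ix_j^\beta-x_jD_{ij})\bigr).
\end{equation}
To see this, write $\Delta=\Delta_{\gamma|_{V_i}}(f,\cdot)$ and
$E=k_i\lambda_j^\beta$. If there were no such number, then
$Q_{ij}\{\lambda_j\Delta\le s\}<e^{s-E}$ for all $s\ge0$. It would follow that
\[
\int e^{-\lambda_j\Delta}\,dQ_{ij}
=\int_0^\infty e^{-s}Q_{ij}\{\lambda_j\Delta\le s\}\,ds\le(E+1)e^{-E}.
\]
For small $\eps$ this contradicts the strict inequality in
Lemma~\ref{global}(ii). Since the left side of \eqref{mass} is at most $1$, we
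also have $D_{ij}\le k_ix_j^{\beta-1}\le\eta$, and $\sum_iD_{in}\le1$.

We now select an index $j(i)$ for each piece $V_i$. Start with all indices
equal to $0$. Raise them by one, one at a time and in cyclic order, and stop
as soon as $\sum_iD_{i,j(i)}\le1$. If we stop at the start, then
$\sum_ik_ix_0^\beta\le\eta$. Otherwise $\sum_iD_{i,j(i)}\ge1-\eta$, and all
indices lie in $\{j,j+1\}$ for some $j$. In either case
\[
\sum_i\bigl(k_ix_{j(i)}^\beta-x_{j(i)}D_{i,j(i)}\bigr)\le
\kappa_\eta:=\eta+\sup_{x>0}\bigl((1+\eta)(K_*+\eta)x^\beta-(1-\eta)x\bigr),
\]
and $\kappa_\eta\to\kappa_*$ as $\eta\to0$. Average the product measures
$\bigotimes_iQ_{i,j(i)}$ over all classes and all index vectors. The number of
terms does not depend on $\eps$. For small $\eps$ we thus obtain a single $Q$
with
\begin{equation}\label{fractional}
Q\{g:\Delta_\gamma(f,g)\le\eps^p\}\ge\exp(-(\kappa_\eta+\eta)\eps^{-\alpha})
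\qquad\text{for all }f\in\cM .
\end{equation}

It remains to extract a cover. Return to the cube, and let
$M=\lceil\eps^{-2p}\rceil$. For $f\in\cF_d$ put
$\hat f(x)=\lfloor Mf(\lfloor Mx\rfloor/M)\rfloor/M$. These functions belong
to $\cF_d$, and the logarithm of their number is bounded by a power of
$1/\eps$. Draw $\lceil\exp((\kappa_\eta+2\eta)\eps^{-\alpha})\rceil$
independent descriptions from $Q$. By \eqref{fractional} and a union bound,
with positive probability every $\hat f$ has $\Delta(\hat f,g)\le\eps^p$ for
some chosen $g$.

For $h\in\cF_d$ let $h^+(x)=h(x+\one/M)+1/M$, where $h=1$ outside the cube.
Then $\hat f\le f\le(\hat f)^+$, and
\[
\|h^+-h\|_p\le(d/M)^{1/p}+1/M=O(\eps^2).
\]
In the metric case, the chosen descriptions are therefore the centres of a
cover of radius $\eps+O(\eps^2)$. In the bracketing case, for each chosen $g$
let $\underline h$ and $\overline h$ be the minimum and maximum of the finitely
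many $\hat f$ with $\Delta(\hat f,g)\le\eps^p$, discarding $g$ if there are
none. Both belong to $\cF_d$, and $\|\overline h-\underline h\|_p\le\eps$. The
brackets $[\underline h,(\overline h)^+]$ cover $\cF_d$ pointwise and have size
at most $\eps+O(\eps^2)$.

In both cases $\limsup\eps^\alpha\cH(\eps)\le\kappa_\eta+2\eta$. Letting
$\eta\to0$ proves that the limit exists. It is positive and finite by parts
(b) and (c). \qed

\section{Large brackets}

We finally prove Theorem~\ref{large}. Put $\delta=\eps^p$ and
$s=\Phi^{-1}((1+\delta)/2)$. For $\delta\le d^{-C}$ the result follows from
Theorem~\ref{main}(b). Since $d-1\le\alpha/p\le d$, the remaining case is
equivalent to

\begin{proposition}
Uniformly for $d^{-C}\le\delta\le\delta_0$, as $d\to\infty$,
\[
\bigl(\log\Nb\bigr)^{1/d}=(1+o(1))\,\frac1s\sqrt{\frac{\pi d}{2e}} .
\]
\end{proposition}

\begin{proof}
Fix a small $\eta>0$. In this proof constants may depend on $\eta$ and
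$\delta_0$, and $d$ is large. Note that $s$ has the order of $\delta$, and
that $2\Phi((1\pm\eta)s)-1$ differs from $\delta$ by at least $c\delta$.

For the lower bound, let $s'=(1+\eta)s$ and
\[
S=\{y:\ |\tau(y)|\le s',\ |y|^2\ge(1-\eta)d\}.
\]
Then $\gamma(S)-\delta\ge c\delta-e^{-cd}$. Lemma~\ref{poisson} applies with
$v=(2\pi)^{-d/2}e^{-(1-\eta)d/2}(2s'\sqrt d)^d/d!$. By \eqref{sets},
\[
(\log N_{[\,]})^{1/d}\ge(1-o(1))\,\frac{e^{-\eta/2}}{s'}\sqrt{\frac{\pi d}{2e}} .
\]

For the upper bound, put
\[
s'=(1-\eta)s,\qquad r=2s'/\sqrt d,\qquad
v=\bigl(r\sqrt{e/(2\pi)}\,e^{-4\eta}\bigr)^d .
\]
Let $A\subset[0,1]^d$ be an up-set, and use the grid of mesh
$1/\lceil d/v\rceil$. Start with $L=\emptyset$. As long as some grid point
$z\in A$ has $|z^\uparrow\setminus L|>v$, add $z^\uparrow$ to $L$. There are at
most $1/v$ steps, so at most $\exp(d^C/v)$ sets $L$ can arise. Rounding a point
of $A$ up to the grid shows that
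\[
L\subset A\subset U:=\{x:|x^\uparrow\setminus L|\le2v\}.
\]

We estimate the measure of $U\setminus L$ in Gaussian coordinates. Truncating
and rescaling the exponential law gives a density $k$ on a bounded interval
$[0,M]$, bounded above and below there, with mean $1$ and
$-\int k\log k\ge1-\eta$. Let $Z$ have independent coordinates with density
$k$. Let $X$ be independent of $Z$ with law $\gamma$, and put $Y=X+rZ\ge X$.
Given $X$, the density of $Y$ with respect to $\gamma$, evaluated at $Y$, is
$r^{-d}\prod_ik(Z_i)/\varphi(Y)$. Outside an event of probability $e^{-cd}$ we
have
\[
\sum_i\log k(Z_i)\le-(1-2\eta)d,\qquad |Y|^2\le(1+2\eta)d,
\]
and then this density is at most $e^{-\eta d}/v$. Hence
$\PP(X\in U,\,Y\notin L)\le e^{-cd}+2e^{-\eta d}$. As $L$ is an up-set,
\[
\gamma(U\setminus L)\le\PP(Y\in L)-\PP(X\in L)+o(\delta).
\]
The total variation distance between $X$ and $X+r\one$ is $2\Phi(s')-1$. The
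$\chi^2$ divergence of $Y$ from $X+r\one$ is
\[
\bigl(\EE e^{r^2(Z_1-1)(Z_2-1)}\bigr)^d-1=O(dr^4),
\]
so their total variation distance is $O(s^2/\sqrt d)=o(\delta)$. Therefore
$\gamma(U\setminus L)\le(1-c)\delta$.

Now let $f\in\cF_d$ and $n=\lceil1/(c\delta)\rceil$. Find such a pair
$(L_i,U_i)$ for each of the sets $\{f\ge i/n\}$, $1\le i\le n$. Then $f$ lies
between
\[
\lf=\frac1n\sum_i1_{L_i}\quad\text{and}\quad
\uf=\min\Bigl\{1,\ \frac1n+\frac1n\sum_i1_{U_i}\Bigr\},
\]
and $\int(\uf-\lf)^p\le\int(\uf-\lf)\le\delta$. Thus
$\log N_{[\,]}\le nd^C/v$, which gives
\[
(\log N_{[\,]})^{1/d}\le(1+o(1))\,\frac{e^{4\eta}}{s'}\sqrt{\frac{\pi d}{2e}} .
\]
Letting $\eta\to0$ completes the proof.
\end{proof}

\end{document}
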